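\documentclass[11pt,a4paper]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\rs}{\mu_{\rm RS}}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[On the mean index of toric Reeb orbits]{On the mean index of Reeb orbits in Gorenstein toric contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the formulas of Abreu and Macarini that express the mean indices of toric
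Reeb orbits, and the mean Euler characteristic of a Gorenstein toric contact manifold, through volumes
in the toric diagram. A winding number argument shows that the mean index of every closed orbit is its
period divided by $\pi$, and the period is read off from a determinant. The argument needs no formula for
the Conley-Zehnder indices of the orbits, and applies directly to degenerate and non-contractible ones.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

A good toric contact manifold, in the sense of Lerman~\cite{Le1}, is called \emph{Gorenstein} if its
first Chern class vanishes. In dimension $2n+1$ such a manifold $(M_D,\xi_D)$ is encoded by a lattice
polytope $D\subset\R^n$, its toric diagram. A point $v$ in the interior of $D$ gives a vector $\nu=(v,1)$
in the Lie algebra of the acting torus $\T^{n+1}=\R^{n+1}/2\pi\Z^{n+1}$, and $\nu$ generates the Reeb flow
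of a contact form $\alpha_\nu$. Up to scale, these are all the toric contact forms. The facets
$F_1,\ldots,F_m$ of $D$ correspond to simple closed Reeb orbits $\gamma_1,\ldots,\gamma_m$
(see Section~\ref{s:toric}).

In~\cite{AM3}, Abreu and Macarini computed the following two quantities in terms of $D$ and $v$. Here $\rs$
is the Robbin-Salamon index, which on non-degenerate orbits is the Conley-Zehnder index
(see Section~\ref{s:index}).

\begin{defn} \label{def:mean}
The \emph{mean index} of a closed Reeb orbit $\gamma$ is
\[
\Delta(\gamma):=\lim_{k\to\infty}\frac{\rs(\gamma^k)}{k}\,.
\]
When $\alpha_\nu$ is non-degenerate, let $cb_j$ count its closed Reeb orbits $\gamma$, simple or not, whose
\emph{degree} $\rs(\gamma)+n-2$ equals $j$. The \emph{mean Euler characteristic} is
\[
\chi(M_D,\alpha_\nu):=\lim_{N\to\infty}\frac1N\sum_{j=-N}^{N}(-1)^j\,cb_j\,.
\]
\end{defn}

\subsection{Main Result}
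\label{ss:main}

Our purpose is to give a simpler proof of the two main theorems of~\cite{AM3}. Write
$S_{v,\ell}=\conv(\{v\}\cup F_\ell)$ for the pyramid with apex $v$ over the facet $F_\ell$.

\begin{thm}[Abreu-Macarini] \label{thm:main}
For every toric diagram $D\subset\R^n$, every $v$ in its interior and every $\ell=1,\ldots,m$,
\[
\frac{1}{\Delta(\gamma_\ell)}=\frac{n!\vol(S_{v,\ell})}{2}\,.
\]
\end{thm}

\begin{thm}[Abreu-Macarini] \label{thm:main2}
If moreover $\alpha_\nu$ is non-degenerate, then
\[
\chi(M_D,\alpha_\nu)=\frac{n!\vol(D)}{2}\,.
\]
\end{thm}

We derive both from a statement in which the facets play no role.

\begin{prop} \label{prop:period}
Every closed Reeb orbit $\gamma$ of $\alpha_\nu$ with period $\tau$ has $\Delta(\gamma)=\tau/\pi$.
\end{prop}

The idea is to linearize the whole torus action rather than the Reeb flow alone. At each point of $M_D$,
the complex determinant of the linearized action is a map $\T^{n+1}\to S^1$. The mean index sees only the
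homotopy class of this map, which is the same at all points. Its degree along the circle generated by a
vertex of $D$ may therefore be computed at a fixed point of that circle, where it is equal to $1$. These
degrees determine the homotopy class.

\subsection{Earlier work}
\label{ss:earlier}

The proof of Theorem~\ref{thm:main} in~\cite{AM3} starts from an exact formula for the Conley-Zehnder index
of contractible non-degenerate toric orbits. That formula is established in~\cite[Section 5]{AM1} by lifting
the orbit to a closed orbit of a suitable linear flow and comparing indices under symplectic
reduction~\cite[Lemma 3.4]{AM1}. Non-contractible orbits are then reached through the finiteness of
$\pi_1(M_D)$, proved in~\cite{Le2}, and degenerate forms through a perturbation and the continuity of the
mean index. For Theorem~\ref{thm:main2}, a local comparison with ellipsoids and the resonance relation of
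Ginzburg and Kerman~\cite{GK} are used as well. Abreu, Macarini and Moreira later extended the index formula
to non-contractible orbits~\cite{AMM1} and used it to obtain all the numbers $cb_j$ from the Ehrhart
polynomial of $D$~\cite{AMM2}, a finer result that implies Theorem~\ref{thm:main2}.

None of these results is used here. We need only the construction of $M_D$ and the basic properties of
$\rs$ for paths of matrices. The exact index formula comes out as a by-product (Remark~\ref{rem:exact}).

\begin{rem} \label{rem:credit}
The ideas that we combine have known antecedents. Martelli, Sparks and Yau~\cite[Section 2]{MSY} computed
the torus weight of the holomorphic volume form on a toric Calabi-Yau cone, and
equation~\eqref{eq:key} below is a topological counterpart of their computation. Evaluating the Maslov
index of a circle action at a convenient point is a standard device, cf.~\cite{Se,MT}. The mean indices of
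one particular periodic toric Reeb flow are found from its circle action in the proof
of~\cite[Proposition 7.5]{AM2}. Proportionality of mean index and period was studied by G\"urel~\cite{Gu}
for perfect Reeb flows on spheres, and for the orbits $\gamma_\ell$ it is implicit in~\cite[Section 4]{AM3}.
Finally, the sum over the pyramids $S_{v,\ell}$ in our last step is taken from~\cite{AM3}, and the count that
precedes it is the elementary case of~\cite{GK}.
\end{rem}

\section{Gorenstein toric contact manifolds}
\label{s:toric}

This section recalls the construction of $M_D$ and fixes notation; see~\cite{Le1} and~\cite[Section 2]{AM3}.
We write $\exp:\R^{n+1}\to\T^{n+1}$ for the quotient map.

A \emph{toric diagram} is an $n$-dimensional polytope $D\subset\R^n$, with vertices $v_1,\ldots,v_d\in\Z^n$,
each of whose facets is an $\Aff(n,\Z)$-image of $\conv(e_1,\ldots,e_n)$. The vectors $\nu_j=(v_j,1)$ span
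$\R^{n+1}$. If $v_{\ell_1},\ldots,v_{\ell_n}$ are the vertices of $F_\ell$, the condition on the facets says that
$\nu_{\ell_1},\ldots,\nu_{\ell_n}$ are part of a $\Z$-basis of $\Z^{n+1}$. Denote their real span by $V_\ell$.

Fix $\nu=(v,1)$ with $v$ in the interior of $D$. The polytope
\[
P=\{y\in\R^{n+1}\mid \langle y,\nu\rangle=1\,,\ \langle y,\nu_j\rangle\geq0\ \text{for all $j$}\}
\]
is dual to $D$: its facets correspond to the $v_j$ and its vertices to the $F_\ell$. Let $K$ be the kernel of the
surjection $\T^d\to\T^{n+1}$ induced by $e_j\mapsto\nu_j$. Then
\[
M_D=\{z\in\C^d\mid \text{there is $y\in P$ with $|z_j|^2=2\langle y,\nu_j\rangle$ for all $j$}\}\,/\,K\,.
\]
The contact form $\alpha_\nu$ is induced by $\frac12\sum_j|z_j|^2\,d\arg z_j$, its kernel is $\xi=\xi_D$, and
$\T^{n+1}=\T^d/K$ acts by rotating the coordinates. We will use three properties of this action.
\begin{itemize}
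\item[(a)] $M_D$ is connected, the action preserves $\alpha_\nu$, and the Reeb flow is $t\mapsto\exp(t\nu)$.
\item[(b)] There is exactly one $1$-dimensional torus orbit for each facet $F_\ell$, and there are no others.
Its stabilizer is $\exp(V_\ell)$. By definition, $\gamma_\ell$ is the Reeb orbit that goes once around it.
\item[(c)] For each $j$, the circle $t\mapsto\exp(t\nu_j)$ has a fixed point $x_j$, at which it acts on the
symplectic vector space $\xi_{x_j}$ with weights $(1,0,\ldots,0)$.
\end{itemize}
All three are standard and can be read off from the model. The orbit space is $P$, which is connected, and
$\alpha_\nu$ takes the value $\langle y,\nu\rangle=1$ on the vector field generated by $\nu$. This gives (a).
The stabilizer of a point over $y$ is generated by the circles $\exp(\R\nu_j)$ for which $z_j=0$, i.e.
$\langle y,\nu_j\rangle=0$. It has dimension $n$ when $y$ is a vertex and smaller dimension otherwise, which
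gives (b). Finally, $\exp(t\nu_j)$ multiplies $z_j$ by $e^{it}$ and leaves the other coordinates alone, so (c)
holds at any point with $z_j=0$.

\section{Index of closed orbits and unitary paths}
\label{s:index}

In this section we recall the definition of the index, together with a well-known estimate.

The Robbin-Salamon index~\cite{RS} of a path of symplectic matrices is invariant under conjugation and under
homotopies with fixed endpoints, and is additive under direct sums. On the path $t\mapsto e^{2\pi iat}\in U(1)$,
$0\leq t\leq1$, its value is $\lfloor a\rfloor+\lceil a\rceil$.

\begin{lemma} \label{lem:unitary}
Let $\Gamma:[0,\tau]\to U(n)$ be a path starting at the identity, and let $\theta$ be the total change of
$\arg\det\Gamma$ along it. Then $|\rs(\Gamma)-\theta/\pi|<n$. If $1$ is not an eigenvalue of $\Gamma(\tau)$,
then $\rs(\Gamma)\equiv n\pmod 2$.
\end{lemma}
\begin{proof}
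After a unitary conjugation, $\Gamma(\tau)=\diag(e^{2\pi ia_1},\ldots,e^{2\pi ia_n})$. Adding an integer to
$a_1$, we arrange that $2\pi\sum_r a_r=\theta$. Since $\det:U(n)\to S^1$ is an isomorphism on $\pi_1$, the path
$\Gamma$ is homotopic with fixed endpoints to $t\mapsto\diag(e^{2\pi ia_rt/\tau})$. Hence
\begin{equation} \label{eq:diag}
\rs(\Gamma)=\sum_{r=1}^n\big(\lfloor a_r\rfloor+\lceil a_r\rceil\big)\,.
\end{equation}
The $r$-th term differs from $2a_r$ by less than $1$, and is odd if $a_r\notin\Z$.
\end{proof}

As in~\cite[Section 3]{AM3}, the index of a closed orbit is defined using a compatible complex structure $J$ on
$\xi$ and a nowhere zero section $\fs$ of $\Lambda^n_\C\xi$, which exists because $c_1(\xi)=0$. We take $J$ to be
$\T^{n+1}$-invariant and $\fs$ of unit length. This changes no index, since any compatible $J$ can be deformed
to an invariant one, carrying $\fs$ along. The section $\fs$ is otherwise arbitrary.

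Let $\gamma(t)=\exp(t\nu)x$ be a closed Reeb orbit with period $\tau$. Choose a $\tau$-periodic unitary frame of
$\xi$ along $\gamma$ whose exterior product is $\fs$. Let $\Gamma(t)$, $t\in\R$, be the matrix in this frame of the
linearized flow $\exp(t\nu)_*:\xi_x\to\xi_{\gamma(t)}$. It is unitary, because the torus preserves $\alpha_\nu$
and $J$. The same frame serves for all iterates of $\gamma$, and by definition
\[
\rs(\gamma^k)=\rs\big(\Gamma|_{[0,k\tau]}\big)\,.
\]

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:main2}}
\label{s:proof}

There are three steps:
\begin{itemize}
\item[1)] Show that the mean index is the period divided by $\pi$.
\item[2)] Find the period of $\gamma_\ell$.
\item[3)] Count the closed orbits when $\alpha_\nu$ is non-degenerate.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:period}]
For $x\in M_D$, define $\delta_x:\T^{n+1}\to S^1$ by
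\[
g_*\fs(x)=\delta_x(g)\,\fs(gx)\,.
\]
Since $M_D$ is connected, the maps $\delta_x$ are all homotopic, so they induce the same homomorphism
$\lambda:\Z^{n+1}\to\Z$ on fundamental groups. When $g$ fixes $x$, the number $\delta_x(g)$ is the complex
determinant of $g$ acting on $\xi_x$. Thus (c) gives $\delta_{x_j}(\exp(t\nu_j))=e^{it}$, and so
$\lambda(\nu_j)=1$ for every $j$. As the vectors $\nu_j=(v_j,1)$ span $\R^{n+1}$, it follows that $\lambda$ is the
last coordinate: $\lambda(w)=w_{n+1}$.

Now take $x=\gamma(0)$. The quotient of $\delta_x$ by the character $\exp(w)\mapsto e^{iw_{n+1}}$ is trivial on
$\pi_1$, so it lifts to a continuous function $h:\T^{n+1}\to\R$ vanishing at the identity:
\begin{equation} \label{eq:key}
\delta_x(\exp w)=e^{i(w_{n+1}+h(\exp w))}\,,\quad w\in\R^{n+1}\,.
\end{equation}
By the choice of frame, $\det\Gamma(t)=\delta_x(\exp(t\nu))$. The last coordinate of $\nu$ is $1$, so the change of
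$\arg\det\Gamma$ on $[0,k\tau]$ is $k\tau+h(\exp(k\tau\nu))$. The function $h$ is bounded because the torus is
compact, and Lemma~\ref{lem:unitary} yields
\begin{equation} \label{eq:growth}
\rs(\gamma^k)=\frac{k\tau}{\pi}+O(1)\quad\text{as $k\to\infty$.}
\end{equation}
Hence $\Delta(\gamma)=\tau/\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The linear form $f(w)=\det(\nu_{\ell_1},\ldots,\nu_{\ell_n},w)$ has kernel $V_\ell$. It maps $\Z^{n+1}$ onto $\Z$,
because $\nu_{\ell_1},\ldots,\nu_{\ell_n}$ are part of a $\Z$-basis. By (b), the orbit $\gamma_\ell$ closes up at time
$t$ exactly when $t\nu\in V_\ell+2\pi\Z^{n+1}$, that is, when $tf(\nu)\in2\pi\Z$. Subtracting the last column of the
determinant from the others, we find
\[
|f(\nu)|=|\det(v_{\ell_1}-v,\ldots,v_{\ell_n}-v)|=n!\vol(S_{v,\ell})\,.
\]
So $\gamma_\ell$ has period $2\pi/(n!\vol(S_{v,\ell}))$, and Proposition~\ref{prop:period} gives the result.
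\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
If $\exp(\tau\nu)$ fixes $x$ for some $\tau>0$, then it fixes every point of the torus orbit of $x$. Were that orbit
of dimension at least $2$, it would be tangent to a non-zero vector of $\xi_x$, and this vector would be fixed by the
linearized return map. Since $\alpha_\nu$ is non-degenerate, (b) shows that the closed Reeb orbits are exactly the
iterates $\gamma_\ell^k$.

The degree of $\gamma_\ell^k$ is even by Lemma~\ref{lem:unitary}, and equals $k\Delta(\gamma_\ell)+O(1)$
by~\eqref{eq:growth}, with $\Delta(\gamma_\ell)>0$. Hence $N/\Delta(\gamma_\ell)+O(1)$ iterates of $\gamma_\ell$ have
degree in $[-N,N]$, and each is counted with sign $+1$. The pyramids $S_{v,\ell}$ subdivide $D$, so
\[
\chi(M_D,\alpha_\nu)=\sum_{\ell=1}^m\frac{1}{\Delta(\gamma_\ell)}
=\sum_{\ell=1}^m\frac{n!\vol(S_{v,\ell})}{2}=\frac{n!\vol(D)}{2}\,.\qedhere
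\]
\end{proof}

\begin{rem} \label{rem:exact}
The same argument recovers the exact indices. Complete $\nu_{\ell_1},\ldots,\nu_{\ell_n}$ to a $\Z$-basis by a vector
$\eta$, with sign chosen so that $\nu=\sum_r b_r\nu_{\ell_r}+b\eta$ with $b>0$. Then $\gamma_\ell$ has period
$\tau=2\pi/b$. At a point $x$ of $\gamma_\ell$, the space $\xi_x$ is the sum of the $z_{\ell_r}$-planes, and
$\exp(\sum_r t_r\nu_{\ell_r})$ acts on it as $\diag(e^{it_r})$. So $\Gamma(k\tau)$ has eigenvalues
$e^{2\pi ikb_r/b}$. Moreover, by~\eqref{eq:key}, $h$ takes values in $2\pi\Z$ on the connected group $\exp(V_\ell)$,
and therefore vanishes there. The change of $\arg\det\Gamma$ on $[0,k\tau]$ is thus exactly
$k\tau=2\pi k(\sum_r b_r/b+\eta_{n+1})$, and~\eqref{eq:diag} becomes
\[
\rs(\gamma_\ell^k)=\sum_{r=1}^n\left(\left\lfloor\frac{kb_r}{b}\right\rfloor+
\left\lceil\frac{kb_r}{b}\right\rceil\right)+2k\,\eta_{n+1}\,.
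\]
For non-degenerate orbits this is the formula of~\cite[Section 5]{AM1} and~\cite[Section 3]{AMM1}.
\end{rem}

\section{Examples}
\label{s:examples}

We close by checking the normalizations in two cases where the mean index is classical.

\begin{example}
Let $D=\conv(0,e_1,\ldots,e_n)$, so that $M_D=S^{2n+1}$, and let $a_1,\ldots,a_{n+1}$ be the barycentric coordinates
of $v$. The Reeb flow is the ellipsoid flow $z_j\mapsto e^{ia_jt}z_j$. The orbit in the $z_\ell$-plane has period
$2\pi/a_\ell$ and mean index $2\sum_j a_j/a_\ell=2/a_\ell$. The pyramid over the facet opposite to the $\ell$-th vertex
has volume $a_\ell/n!$, as Theorem~\ref{thm:main} requires.
\end{example}

\begin{example}
Let $D=\conv(e_1,\ldots,e_n,-e_1-\cdots-e_n)$ and $v=0$. Then $M_D=S^{2n+1}/\Z_{n+1}$ and the Reeb flow is a free
circle action of period $2\pi$. Its simple orbits are both degenerate and non-contractible, and
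Proposition~\ref{prop:period} gives them mean index $2$. Indeed, the $(n+1)$-st iterate of each lifts to a Hopf circle,
whose mean index is $2(n+1)$.
\end{example}

\end{document}
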